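\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kg}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KH}{\mathbf{K}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Multiplicities in K-homology and in the Verlinde ring]{The multiplicities of twisted Dirac operators in K-homology and in the Verlinde ring}
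\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the spin$^c$ multiplicity formula of Paradan and Vergne to an identity in the integral K-homology of the orbit space, and we extend it to twisted spin$^c$ structures and group-valued moment maps, where it computes multiplicities of positive energy representations of the loop group.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented manifold, with an action of a compact connected Lie group $K$ which preserves a spin$^c$ structure. When $\dim M$ is even, the Dirac operator has an equivariant index $\sum_\lambda \mm_\lambda\pi_\lambda\in R(K)$. Paradan and Vergne announced in \cite{PV1}, and proved in \cite{PV2}, that the integer $\mm_\lambda$ is a sum of indices of reduced spaces $M_{\lambda-\rho_\sigma}$, where $\sigma$ runs over certain faces of the Weyl chamber. No symplectic form is involved.

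The aim of this paper is to strengthen their theorem in two ways.

$\bullet$ We replace integers by K-homology classes. The Dirac operator has a class in $R(K)\otimes\KH_*(M/K)$, and we show that its coefficients are sums of fundamental classes of reduced spaces. This identity holds in every dimension and includes torsion. The formula of \cite{PV1,PV2} is its image under the map from $M/K$ to a point.

$\bullet$ For $K$ simple and simply connected, we allow the spin$^c$ structure to be twisted by a map $M\to K$. The ring $R(K)$ is then replaced by the Verlinde ring of the loop group at an arbitrary level $k\geq 0$, and the chamber by the alcove. For these groups the untwisted theorem is the case of large level.

Both results are contained in Theorem \ref{th:main}.

Let us recall the closest earlier work. The spin$^c$ theorem for circle actions is due to Cannas da Silva, Karshon and Tolman \cite{CKT}. The theorem of \cite{PV2} was carried over to non-compact groups and manifolds in \cite{HM,HS}; there the multiplicities are still integers and there is no twisting. We do not pursue that direction. Song \cite{So} and Rodsphon \cite{Ro} approach the numerical theorems through K-homology, and Zhang \cite{Zh} treats families of symplectic manifolds. For loop groups, $[Q,R]=0$ is known for Hamiltonian spaces, that is, under a non-degeneracy hypothesis \cite{AMW,Me2,LS,LM}. As for compact groups, the Hamiltonian statement uses a different moment map and has no $\rho$-shift. Loizides \cite{Lo} expressed the Verlinde class of any twisted spin$^c$ manifold as an $L^2$-index on a non-compact manifold. To our knowledge, no formula in terms of reduced spaces was available in this generality.

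Our method is localization for the maximal torus, by a deformation of the kind used in \cite{TZ,Pa}. The use of the Weyl numerator follows \cite{SV}. The Bott element and the lattice covering of Section \ref{sec:proof} come from \cite{LMS,LS,Lo}, and the passage to a finite subgroup of the torus from \cite{Me2}. We do not use the theorem of \cite{PV2}.

\section{Admissible orbits and conjugacy classes}

We identify the Lie algebra $\kg$ with its dual by an invariant inner product. Let $T$ be a maximal torus, $\Lambda\subset\tg$ its weight lattice, and $\C_\lambda$ the line with character $e^{i\lambda}$. Let $\Delta^+\subset\Delta$ be a system of positive roots, with simple roots $\alpha_1,\dots,\alpha_r$ and half sum $\rho$. Put $h_i(\xi)=(\xi,\alpha_i^\vee)$. We treat two cases together.

$\bullet$ {\bf The linear case.} Here $K$ is any compact connected group. We let $\ee:\kg\to\kg$ be the identity and $\Gamma=\{0\}$.

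$\bullet$ {\bf The affine case.} Here $K$ is simple and simply connected, and long roots have square length $2$. Fix an integer $k\geq0$ and put $\ell=k+h^\vee$, where $h^\vee$ is the dual Coxeter number. We define $\ee:\kg\to K$ by $\ee(\xi)=\exp(2\pi\xi/\ell)$. Its kernel $\Gamma$ on $\tg$ is $\ell$ times the coroot lattice, and $\Gamma\subset\Lambda$. We adjoin the lowest root $\alpha_0$ and the function $h_0(\xi)=\ell+(\xi,\alpha_0^\vee)$.

Let $\cg\subset\tg$ be the chamber or alcove where all the $h_i$ are nonnegative, and let $\Fcal$ be the set of its relatively open faces. Let $\Pcal$ be the set of points of $\Lambda+\rho$ in the interior of $\cg$. The $h_i$ take positive integer values on $\Pcal$. For $\lambda\in\Pcal$, we write $\pi_\lambda$ for the irreducible representation of $K$ with highest weight $\lambda-\rho$. In the affine case, the images of these $\pi_\lambda$ form the standard basis of the Verlinde ring $R_k(K)$, a quotient of $R(K)$.

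For $\mu\in\tg$, the stabilizer $K_\mu$ of $\ee(\mu)$ is connected. Its root system $\Delta_\mu$ is defined by $(\alpha,\mu)=0$ in the linear case and by $(\alpha,\mu)\in\ell\Z$ in the affine case. When $\mu$ lies in a face $\sigma$, we write $K_\sigma$ and $\Delta_\sigma$. The $\alpha_i$ with $h_i|_\sigma=0$ form a base of $\Delta_\sigma$. Let $\Delta_\sigma^+$ be the corresponding positive system, $\rho_\sigma$ its half sum, and
$$
\varepsilon_\sigma=(-1)^{|\Delta_\sigma^+\setminus\Delta^+|}.
$$
This sign is $1$ in the linear case. We call $\mu\in\sigma$, or the orbit of $\ee(\mu)$, {\em admissible} if $\mu+\rho_\sigma\in\Lambda+\rho$.

In the linear case, the next lemma is a form of the ``magical inequality'' of \cite{PV2,PV3}. A related inequality for alcoves is used in \cite{LM}.

\begin{lemma}\label{lem:ineq}
For $\lambda\in\Pcal$ and $\mu\in\tg$, we have
$$
|\lambda-\mu|^2\geq\frac14\sum_{\alpha\in\Delta_\mu}|(\alpha,\lambda-\mu)|.
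$$
Equality holds if and only if $\mu$ lies in a face $\sigma\in\Fcal$ and $\lambda=\mu+\rho_\sigma$.
\end{lemma}

\begin{proof}
Put $\nu=\lambda-\mu$. For $\alpha\in\Delta_\mu$, the function $h^\alpha(\xi)=(\xi-\mu,\alpha^\vee)$ is a coroot of the finite or affine root system. Up to sign, it is thus a nonzero combination of the $h_i$ with nonnegative integer coefficients. So $(\nu,\alpha^\vee)=h^\alpha(\lambda)$ is a nonzero integer. The $\alpha$ for which it is positive form a positive system of $\Delta_\mu$, with half sum $\rho'$, and $\nu-\rho'$ is dominant for this system. The difference of the two sides of the inequality is
$$
|\nu|^2-(\nu,\rho')=|\nu-\rho'|^2+(\rho',\nu-\rho')\geq0 .
$$
Suppose that it vanishes, so that $\nu=\rho'$. For each simple root $\alpha$ of this positive system we have $h^\alpha(\lambda)=1$, which forces $h^\alpha$ to be one of the $h_i$. Let $J$ be the set of indices so obtained. For $i\in J$ we have $h_i(\mu)=0$. For $i\notin J$ we have $h_i(\mu)=h_i(\lambda)-(\rho',\alpha_i^\vee)\geq1$, because $(\alpha_j,\alpha_i^\vee)\leq0$ for $j\in J$. Hence $\mu$ lies in the face $\sigma$ defined by $J$, and $\rho'=\rho_\sigma$. The converse is clear.
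\end{proof}

In the affine case, let $\Acal\to K$ be a conjugation equivariant Dixmier--Douady bundle (a bundle of algebras of compact operators) of level $\ell$. We use two facts about it.

$\bullet$ The theorem of Freed, Hopkins and Teleman \cite{FHT}, in the form given in \cite{Me1,Me2}: $\KH^K_1(K,\Acal)=0$, and push-forward from the identity element induces an isomorphism $R_k(K)\simeq\KH^K_0(K,\Acal)$.

$\bullet$ The description of $\Acal|_T$ in \cite[Sections 2.2 and 3.1]{Me1}. If we forget the action, $\Acal|_T$ is the bundle of compact operators on a Hilbert bundle over $T$. The lifts of the projective action of $T$ on the fibers to a linear action form a covering of $T$ with group $\Lambda$. At the identity there is a distinguished lift, the one which extends to $K$. Continuing it along the path $\ee(s\xi)$, we get a representation $\Hcal_\xi$ of $T$ on the fiber at $\ee(\xi)$, and
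\begin{equation}\label{eq:level}
\Hcal_{\xi+\eta}=\Hcal_\xi\otimes\C_{-\eta},\qquad \xi\in\tg,\ \eta\in\Gamma.
\end{equation}
This fixes our sign convention for the level. The two conventions are exchanged by $g\mapsto g^{-1}$, so the first fact holds for both.

\section{The theorem}

Let $M$ be a closed connected oriented $K$-manifold. Let $B$ be a finite CW complex and $p:M\to B$ a continuous $K$-invariant map. The universal choice is $B=M/K$. We write everything for $\dim M$ even. The odd case is the same statement for $M\times S^1\to B\times S^1$, since the product with $[S^1]$ embeds $\KH_1(B)$ in $\KH_0(B\times S^1)$. Spinor modules are graded by the orientation, and tensor products are graded.

In the linear case, we are given an equivariant spinor bundle $\Scal$ and a smooth equivariant map $\Phi:M\to\kg$. We let $\Q(M)\in\KH^K_0(B)=R(K)\otimes\KH_0(B)$ be the push-forward by $p$ of the class of the Dirac operator.

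In the affine case, we are given a smooth equivariant map $\Phi:M\to K$ and a {\em twisted spin$^c$ structure} $\Scal$. This is an equivariant Hilbert bundle with commuting actions of $\mathrm{Cl}(TM)$ and $\Phi^*\Acal$, which is locally the tensor product of a spinor module with the Hilbert space of $\Phi^*\Acal$. As in \cite{Me2}, it allows us to push forward Kasparov's fundamental class of $M$, and we put
$$
\Q(M)=(\Phi,p)_*[M]\in\KH^K_0(K\times B,\Acal)=R_k(K)\otimes\KH_0(B).
$$
The last equality holds because $R_k(K)$ is free abelian: the external product is a map of homology theories in $B$, bijective for a point.

In both cases we can write
$$
\Q(M)=\sum_{\lambda\in\Pcal}\pi_\lambda\otimes\mm_\lambda,\qquad \mm_\lambda\in\KH_0(B).
$$

Let $m\in M$ and $\xi\in\tg$ satisfy $\Phi(m)=\ee(\xi)$. We put $S_{m,\xi}=\Scal_m$ in the linear case, and $S_{m,\xi}=\mathrm{Hom}_\Acal(\Hcal_\xi,\Scal_m)$ in the affine case. This is a spinor module for the tangent space at $m$, on which the stabilizer of $m$ in $T$ acts.

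\begin{definition}\label{def:moment}
We say that $\Phi$ is a {\em moment map} if, for all such $(m,\xi)$, every $\beta\in\tg_m$ acts on the spin$^c$ determinant line of $S_{m,\xi}$ by $2i(\xi,\beta)$.
\end{definition}

This is a pointwise condition, in the spirit of \cite{Ka}. In the linear case, it is satisfied by the map $\Phi_\nabla$ attached to any invariant Hermitian connection on $\det\Scal$, normalized as in \cite{PV2}. The following result, proved in Section \ref{sec:existence}, shows that it is no restriction in the affine case either.

\begin{proposition}\label{prop:existence}
Every pair $(\Phi,\Scal)$ is equivariantly homotopic to a pair in which $\Phi$ is a moment map. Such a homotopy does not change $\Q(M)$.
\end{proposition}

Let $\kg_M$ be a generic infinitesimal stabilizer of the action. We denote by $\Fcal(M)$ the set of $\sigma\in\Fcal$ such that $[\kg_\sigma,\kg_\sigma]$ is conjugate to $[\kg_M,\kg_M]$. For $\sigma\in\Fcal(M)$ and $\mu\in\sigma$ admissible, consider the reduced space
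$$
M_\mu=\Phi^{-1}(\ee(\mu))/K_\sigma .
$$
In the next section we attach to it a {\em reduced class} $[M_\mu]\in\KH_0(B)$. It is zero if $M_\mu$ is empty. In the regular case $M_\mu$ is a spin$^c$ orbifold, and $[M_\mu]$ is the push-forward of the class of its Dirac operator. In general one first moves $\mu$ to a nearby regular value.

\begin{theorem}\label{th:main}
Assume that $\Phi$ is a moment map. In the linear case and in the affine case, we have for every $\lambda\in\Pcal$
\begin{equation}\label{eq:main}
\mm_\lambda=\sum_{\substack{\sigma\in\Fcal(M)\\ \lambda-\rho_\sigma\in\sigma}}\varepsilon_\sigma\,[M_{\lambda-\rho_\sigma}]\qquad\text{in }\KH_*(B).
\end{equation}
In particular $\Q(M)=0$ if $\Fcal(M)$ is empty, and $\mm_\lambda=[M_\lambda]$ if $\kg_M$ is abelian.
\end{theorem}

The theorem of \cite{PV1,PV2} is the linear case with $B$ a point and $\Phi=\Phi_\nabla$. If $p$ is a fibration over a closed spin$^c$ manifold, Poincar\'e duality turns the linear case of (\ref{eq:main}) into a formula for the index of the family of Dirac operators on the fibers.

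Suppose that $K$ is simple and simply connected. The bundle $\ee^*\Acal$ is equivariantly Morita trivial on $\kg$, so a spin$^c$ structure with moment map $\Phi:M\to\kg$ gives a twisted spin$^c$ structure over $\ee\circ\Phi$. For $k$ large, $\ee\circ\Phi$ is a moment map with the same reduced spaces and the same $\mm_\lambda$. In this sense the affine case contains the linear one.

The next corollary is an integral form of the vanishing theorems of Atiyah--Hirzebruch \cite{AH} and Browder--Hsiang \cite{BH}.

\begin{corollary}
If $K$ acts non trivially on $M$ and preserves a spin structure, the push-forward of the Dirac class to $\KH^K_*(M/K)$ is zero.
\end{corollary}

\begin{proof}
Take $\Phi=0$. Only $\mu=0$ can contribute, and only if $[K,K]$ acts trivially. Then $T$ acts non trivially, so that in Section \ref{sec:reduced} we may move $0$ to a nonzero value. Its fiber is empty.
\end{proof}

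The affine case allows generic stabilizers which are excluded in the linear case.

\medskip

{\bf Example.} Let $K=\mathrm{Spin}(2n+1)$, $n\geq3$, act on $M=S^{2n}$. The stabilizer $\mathrm{Spin}(2n)$ is not the semisimple part of a Levi subgroup, so $\Q(M)=0$ in the linear case. However $\mathrm{Spin}(2n)=K_\sigma$ for the vertex $\sigma=\{\ell\omega_n\}$ of the alcove, where $\omega_n$ is the highest weight of the spin representation. Thus $M$ is a conjugacy class. Since $K_\sigma$ is simply connected, the inclusion carries a twisted spin$^c$ structure at every level. It is a moment map, because the defect $\delta_m$ of Section \ref{sec:existence} is an invariant linear form on a semisimple algebra. The point $\ell\omega_n+\rho_\sigma$ is determined by $h_i=1$ for $i\neq n$, so it equals $\rho+k\omega_n$. The reduced space is a point, and Theorem \ref{th:main} gives $\Q(S^{2n})=\pm\pi_{\rho+k\omega_n}$, according to the orientation.

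\section{Definition of the reduced class}\label{sec:reduced}

For a Euclidean space $W$ and $v\in W$, we put $c(v)=v\wedge-\iota_v$ and $\hat c(v)=v\wedge+\iota_v$ on $\bigwedge W_\C$. A $T$-invariant subspace $\qg\subset\tg^\perp$ gets a complex structure from the set $\Delta^+(\qg)$ of positive roots occurring in it. Let $S_\qg$ be its graded spinor module with trivial determinant line. We have $\bigwedge\qg_\C=S_\qg\otimes F_\qg$, where $c$ acts on the first factor and $\hat c$ on the second. The supercharacter of $F_\qg$ is
\begin{equation}\label{eq:F}
\prod_{\alpha\in\Delta^+(\qg)}(e^{i\alpha/2}-e^{-i\alpha/2}).
\end{equation}
Such factors may be modules only for a finite cover of $T$, but $T$ itself will act on the tensor products whose invariants we take.

Let $\mu\in\tg$, and let $U$ be a small open ball around $0$ in $\kg_\mu$. Let $Y$ be the inverse image by $\Phi$ of $\mu+U$ in the linear case, and of $\ee(\mu)\ee(U)$ in the affine case. These sets are slices at $\ee(\mu)$. By equivariance, $Y$ is a $K_\mu$-invariant submanifold and $K\times_{K_\mu}Y\to M$ is an open embedding. In particular
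\begin{equation}\label{eq:slice}
TM|_Y=TY\oplus\qg,\qquad\qg=\kg_\mu^\perp .
\end{equation}

\begin{lemma}\label{lem:trivial}
Let $\mu\in\sigma$. If $\sigma\in\Fcal(M)$, then $[K_\sigma,K_\sigma]$ acts trivially on $Y$. If it acts trivially on some component of $Y$, then $\sigma\in\Fcal(M)$.
\end{lemma}

\begin{proof}
The points with generic stabilizer are dense in $Y$, and $\kg_y\subset\kg_\sigma$ for $y\in Y$. At such a point $[\kg_y,\kg_y]\subset[\kg_\sigma,\kg_\sigma]$. These two algebras are conjugate exactly when they are equal, that is, when $[\kg_\sigma,\kg_\sigma]\subset\kg_y$.
\end{proof}

Assume now that $\sigma\in\Fcal(M)$ and that $\mu\in\sigma$ is admissible. Then $\Phi(Y)$ is fixed by $[K_\sigma,K_\sigma]$. So $\Phi|_Y=\ee\circ\phi$, where $\phi-\mu:Y\to U$ is proper and takes its values in the center of $\kg_\sigma$. By (\ref{eq:slice}) we can write $S_{y,\phi(y)}=S_{Y,y}\otimes S_\qg$. As $\mu$ is admissible, $S_Y\otimes\C_{-\mu}$ is a $T$-equivariant spinor bundle on $Y$. An element $\beta\in\tg_y$ acts on its determinant line at $y$ by $2i(\phi(y)-\mu,\beta)$.

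We take $U$ so small that
\begin{equation}\label{eq:perp}
\phi(y)-\mu\ \perp\ \tg_y\qquad\text{for all }y\in Y.
\end{equation}
This is possible. Indeed, if $y$ lies in a tube around a $T$-orbit of the compact set $\phi^{-1}(\mu)$, it is joined to this orbit by a path fixed by $\tg_y$. The weight of $\tg_y$ on the determinant line is constant along the path.

Let $Y_0$ be one of the finitely many components of $Y$ which meet $\phi^{-1}(\mu)$. Let $\ag\subset\tg$ be the orthogonal of the kernel of the action of $\tg$ on $Y_0$. By (\ref{eq:perp}), $\phi-\mu$ maps $Y_0$ to $\ag$. Choose a regular value $\epsilon\in\ag\cap U$ of this map, and let $Z\subset Y_0$ be its compact fiber. For $\beta\in\ag$, the invariant function $(\phi,\beta)$ is locally constant on the fixed set of $\beta$, hence critical there. So $\ag$ acts locally freely on $Z$, and $Z/T$ is an orbifold.

Along $Z$, the bundle $TY_0$ is the sum of a horizontal part, of the orbit directions $\ag$, and of the normal directions, which $d\phi$ identifies with $\ag$. We let the orbit vector $v$ act on $\bigwedge\ag_\C$ by $-i\hat c(v)$, and the normal vector $v$ by $c(v)$. Then
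\begin{equation}\label{eq:red}
(S_Y\otimes\C_{-\mu})|_Z=S_{\rm red}\otimes\textstyle\bigwedge\ag_\C
\end{equation}
defines a graded spinor bundle on the orbifold $Z/T$. Let $D_{\rm red}$ be its Dirac operator, acting on the $T$-invariant sections of $S_{\rm red}$ over $Z$. We define
$$
[M_\mu]=\sum_{Y_0}p_*[D_{\rm red}]\in\KH_0(B).
$$
In the linear case with $B$ a point, this is the reduced index of \cite{PV1,PV2}.

\begin{proposition}\label{prop:welldef}
The class $[M_\mu]$ does not depend on $U$ or on the regular values $\epsilon$.
\end{proposition}

We prove this at the end of the next section.

\section{Localized classes}\label{sec:local}

We consider data $(X,S,F,\theta,b)$ of the following kind. The Riemannian $T$-manifold $X$ is even dimensional, not necessarily compact, and has an invariant continuous map $p$ to $B$. It carries an equivariant spinor bundle $S$, and an equivariant graded Hermitian bundle $F$ with an invariant odd self-adjoint endomorphism $\theta$. Finally $b:X\to\tg$ is a smooth invariant map.

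Let $\beta_X(x)=\frac{d}{ds}|_{s=0}\exp(s\beta)x$, and $\kappa(x)=b(x)_X(x)$. Choose invariant connections and let $D$ be the Dirac operator on $E=S\otimes F$, with $c(v)^2=-|v|^2$. For $t\geq1$ we put
$$
P_t=D+t^a\theta+it\,c(\kappa).
$$
Here $\theta$ anticommutes with Clifford multiplication, and $a=2/3$ unless otherwise stated.

We call $x$ {\em critical} if $\kappa(x)=0$ and $\theta(x)$ is not invertible. Then $\beta=b(x)$ acts on the fibers at $x$. Let $2iw_S$ be its eigenvalue on the determinant line of $S_x$, and $w_F$ the least eigenvalue of $-i\beta$ on $F_x$. Let $a_1,a_2,\dots$ be its rotation speeds on a decomposition of $T_xX$ into planes. We call $x$ {\em essential} if it is critical and
$$
d(x):=w_S+w_F+\frac12\sum_j|a_j|\leq0 .
$$

\begin{lemma}\label{lem:estimate}
Let $C'\subset X$ be compact. Assume that $\frac12<a<1$ and $C'$ has no essential point, or that $\frac12<a<2$ and $C'$ has no critical point. Then there is $c_0>0$ such that
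\begin{equation}\label{eq:estimate}
\|P_ts\|^2\geq c_0t\|s\|^2
\end{equation}
for all large $t$ and all smooth invariant sections $s$ supported in $C'$. The estimate is uniform in compact families of data and exponents satisfying the same assumption.
\end{lemma}

\begin{proof}
The action of $\beta\in\tg$ on sections is $-\nabla_{\beta_X}+i\varpi(\beta)$, where $\varpi(\beta)$ is a Hermitian endomorphism of $E$. So $\nabla_\kappa=i\varpi(b)$ on invariant sections. For these, $\|P_ts\|^2$ is equal to
\begin{equation}\label{eq:q}
q_t(s)=\|\nabla s\|^2+t^{2a}\|\theta s\|^2+t^2\||\kappa|s\|^2+\mathrm{Re}\,\big((tA+t^aA'+A'')s,s\big).
\end{equation}
Here $A'=D\theta+\theta D$ and the curvature term $A''$ are bundle endomorphisms, and
$$
A=i\sum_jc(e_j)c(\nabla_{e_j}\kappa)+2\varpi(b).
$$
We use (\ref{eq:q}) to define $q_t$ on all compactly supported sections. If $\sum\psi_n^2=1$, then $\sum q_t(\psi_ns)=q_t(s)+\sum\||d\psi_n|s\|^2$. It is therefore enough to prove $q_t(s)\geq c_0t\|s\|^2$ for $s$ supported near a given point $x\in C'$. If $\theta(x)$ is invertible, this follows from $2a>\max(1,a)$. If $\kappa(x)\neq0$, it follows from $2>\max(1,a)$.

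There remains the case where $x$ is critical, $d(x)>0$ and $a<1$. Let $\beta=b(x)$, and decompose $T_xX$ into the kernel $N_0$ and the image $N_1$ of $\beta$. At $x$ we have $\nabla_v\kappa=\beta\cdot v+(db(v))_X$. The second term lies in $N_0$ since $T$ is abelian, and it vanishes for $v\in N_1$ since $b$ is invariant. So $\nabla\kappa$ is the direct sum of $\beta|_{N_1}$ and of an endomorphism of $N_0$. Let $n_0$ be the sum of the singular values of the latter.

On the $j$-th plane of $N_1$, take an orthonormal basis $e,e'$ with $\beta e=a_je'$, and let $\gamma_j$ be the involution $ic(e)c(e')$. In the first term of $A(x)$, the space $N_1$ contributes $2\sum a_j\gamma_j$, and $N_0$ contributes an operator of norm at most $n_0$. On $S_x$, the element $\beta$ acts by $i(w_S-\frac12\sum a_j\gamma_j)$. Hence
$$
\mathrm{Re}\,A(x)\geq2w_S+2w_F-n_0-\sum|a_j| .
$$
By polar decomposition, there is an orthogonal bundle map $O$ near $x$ such that $\mathrm{tr}(O\nabla\kappa)=n_0+2\sum|a_j|$ at $x$. The vector field $\kappa'=O\kappa$ has this divergence at $x$, and $|\kappa'|=|\kappa|$. Expanding $\|\nabla s+t\kappa'\otimes s\|^2\geq0$ and integrating by parts, we get
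$$
\|\nabla s\|^2+t^2\||\kappa|s\|^2\geq t\int\mathrm{div}(\kappa')\,|s|^2 .
$$
Now $\mathrm{div}(\kappa')+\mathrm{Re}\,A$ is at least $2d(x)$ at $x$, hence at least $d(x)$ nearby. As $a<1$, the estimate follows. The pointwise lower bounds used here persist under small changes of the data, which gives the uniformity.
\end{proof}

We use the description of K-homology by asymptotic morphisms \cite{CH,HG}. Grade $C_0(\R)$ by parity. A graded asymptotic morphism from $C_0(\R)\otimes C(B)$ to the compact operators on a graded Hilbert space has a class in $\KH_0(B)$, which depends only on its homotopy class. The class of an unbounded Fredholm module $(H,D)$ is represented by $g\otimes f\mapsto f\,g(t^{-1/4}D)$.

Assume that the essential points lie in a compact invariant set $C$. Choose a real invariant function $\chi\in C_c^\infty(X)$ equal to $1$ near $C$. A {\em model} is a family $D'+V'_t$ on a complete $T$-manifold which agrees with $P_t$ near the support of $\chi$. Here $D'$ is a Dirac operator and the $V'_t$ are invariant odd self-adjoint endomorphisms. A model with $V'_t$ bounded and norm continuous in $t$ is obtained by changing the metric and cutting off the potential far from the support of $\chi$. Let $R_t$ be the self-adjoint operator $t^{-1/4}(D'+V'_t)$ on invariant $L^2$ sections, and consider the compact operators
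\begin{equation}\label{eq:asym}
\chi\,(f\circ p)\,g(R_t)\,\chi,\qquad g\in C_0(\R),\ f\in C(B).
\end{equation}

Let $\psi$ be an invariant smooth function, compactly supported in the region where two models $R_t,R'_t$ agree with $t^{-1/4}P_t$. As $t\to\infty$, we have in norm:

(i) $\psi g(R_t)-g(R'_t)\psi\to0$;

(ii) $\psi g(R_t)\to0$, if the support of $\psi$ does not meet $C$.

\noindent It suffices to check this for $g(x)=(x\pm i)^{-1}$. Then (i) follows from the resolvent identity, since $R'_t\psi-\psi R_t=t^{-1/4}c(d\psi)$. For (ii), put $s=(R_t\pm i)^{-1}s'$. Then $\|R_t\psi s\|=O(\|s'\|)$, while $\|R_t\psi s\|^2\geq c_0t^{1/2}\|\psi s\|^2$ by (\ref{eq:estimate}). By uniform approximation, (i) also holds for continuous $\psi$.

It follows that (\ref{eq:asym}) is an asymptotic morphism. Up to terms tending to $0$, it depends neither on $\chi$ nor on the model. We denote its class by $[X,S,F,\theta,b]\in\KH_0(B)$. It has the following properties.

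$\bullet$ It depends only on $P_t$ and $p$ near $C$, and it is additive when $C$ is a disjoint union of compact invariant sets. Adding to $P_t$ a fixed bounded potential changes the resolvent of $R_t$ by $O(t^{-1/4})$, and so does not change the class.

$\bullet$ It is constant along a homotopy of the data, including $p$, the metric and the connections, during which the essential points stay in $C$. Indeed (i) and (ii) are then uniform in the parameter. For the same reason, if $C$ contains all the critical points, we may raise $a$ from $2/3$ to $7/4$.

We compute this class in two situations. Both rest on the following lemma. For a Euclidean $T$-module $W$, let $B_u=d+d^*+u\,\hat c(v)$ act on $L^2(W,\bigwedge W_\C)$, where $v$ is the variable in $W$. Let $\Pi_u$ be the projection on the line of the even invariant vector $e^{-u|v|^2/2}$.

\begin{lemma}\label{lem:osc}
Let $G_t$ be odd self-adjoint operators on a graded Hilbert space, and put $P^0_t=G_t\otimes1+1\otimes B_u$. Assume either that $u=t$ and $V_t=0$, or that $u=t^{7/4}$ and the $V_t$ are bounded self-adjoint operators with $\|V_ts\|\leq c_1t\||v|s\|$. Then
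$$
g\big(t^{-1/4}(P^0_t+V_t)\big)-g(t^{-1/4}G_t)\otimes\Pi_u\longrightarrow0,\qquad g\in C_0(\R).
$$
\end{lemma}

\begin{proof}
We have $(P^0_t)^2=G_t^2\otimes1+1\otimes B_u^2$ and
$$
B_u^2=-\sum\partial_j^2+u^2|v|^2+u(2\deg-\dim W).
$$
This operator vanishes on the range of $\Pi_u$ and is at least $2u$ on its orthogonal. This proves the result when $V_t=0$. The formula also gives $u^2\||v|s\|^2\leq\|P_t^0s\|^2+u\dim W\|s\|^2$. So $t^{-1/4}V_t\,(t^{-1/4}P^0_t\pm i)^{-1}$ has norm $O(t/u+t^{3/4}u^{-1/2})=O(t^{-1/8})$, and the resolvent identity concludes.
\end{proof}

If $\chi_W$ is a cut-off function equal to $1$ near $0\in W$, then $\chi_W\Pi_u-\Pi_u\to0$. Moreover $\Pi_u$ is joined to the fixed rank one projection $\Pi_1$ by varying $u$. So the factor $\Pi_u$ does not affect the class of (\ref{eq:asym}).

\begin{proposition}\label{prop:bott}
Let $(Y,S',F',0,b)$ be data such that $\kappa$ has a compact set of zeros, and let $\qg\subset\tg^\perp$ be $T$-invariant. Then
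$$
[\,Y\times\qg,\ S'\otimes S_\qg,\ F_\qg\otimes F',\ \hat c(v),\ b\,]=[Y,S',F',0,b].
$$
\end{proposition}

\begin{proof}
On the left, the critical set is compact, so we may take $a=7/4$. With product metric and connections, the operator is
$$
P_t^Y\otimes1+1\otimes B_u+it\,c(b(y)\cdot v),\qquad u=t^{7/4}.
$$
We get a model by replacing $P^Y_t$ with a model and multiplying the last term by a compactly supported invariant cut-off function. Apply Lemma \ref{lem:osc} and take $T$-invariants.
\end{proof}

\begin{proposition}\label{prop:abelian}
With the notations of Section \ref{sec:reduced},
$$
[Y,\ S_Y\otimes\C_{-\mu},\ \C,\ 0,\ \phi-\mu]=[M_\mu].
$$
\end{proposition}

\begin{proof}
By (\ref{eq:perp}), the critical set is $\phi^{-1}(\mu)$. On a component $Y_0$ which meets it, consider $b_\tau=\phi-\mu-\tau\epsilon$ for $\tau\in[0,1]$. Let $y$ be critical for $b_\tau$, and $\beta=b_\tau(y)\in\ag\cap\tg_y$. By (\ref{eq:perp}) we have $w_S=0$, so $d(y)=\frac12\sum|a_j|$. If $\beta\neq0$, it acts non trivially on the connected manifold $Y_0$, hence on $T_yY_0$, and $d(y)>0$. Thus the essential points are the zeros of $b_\tau$. They stay in the compact set $Y_0\cap\phi^{-1}(\mu+[0,1]\epsilon)$. We may therefore replace $b_0$ by $b_1$, and work near $Z=b_1^{-1}(0)$.

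Identify a neighborhood of $Z$ equivariantly with a neighborhood of $Z\times\{0\}$ in $Z\times\ag$, so that $b_1$ is the second projection $v$. After a homotopy, the metric is a product, and $p$, the spinor bundle and its connection are pulled back from $Z$. We may also assume that $\ag$ maps isometrically to the orbit directions. By (\ref{eq:red}), we then have $ic(\kappa)=\hat c(v)$. On invariant sections, derivatives along the orbits are of order zero. So on these sections, $P_t$ is $D_{\rm red}\otimes1+1\otimes B_t$ plus a fixed bounded potential. By Lemma \ref{lem:osc}, the class is $p_*[D_{\rm red}]$.
\end{proof}

The left side in Proposition \ref{prop:abelian} involves no choice of $\epsilon$, and depends only on a neighborhood of $\phi^{-1}(\mu)$. This proves Proposition \ref{prop:welldef}.

\section{Proof of the theorem}\label{sec:proof}

We fix $\lambda\in\Pcal$ and put $F=F_{\tg^\perp}$. By (\ref{eq:F}) and the Weyl character formula, the supercharacter of $\pi_{\lambda'}\otimes F$ is $\sum_w\det(w)e^{iw\lambda'}$, where $w$ runs over the Weyl group. For $\lambda'\in\Pcal$, we have
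\begin{equation}\label{eq:weyl}
w\lambda'-\lambda\in\Gamma\quad\Longleftrightarrow\quad w=1\text{ and }\lambda'=\lambda,
\end{equation}
since the finite or affine Weyl group acts simply transitively on chambers or alcoves.

\subsection*{Step 1: passing to the torus}

We construct a complete $T$-manifold $X$ such that $\mm_\lambda$ is the class of the Dirac operator on $L^2(X,E)^T$, with $E=S\otimes\C_{-\lambda}\otimes F$.

In the linear case, (\ref{eq:weyl}) shows that we can take $X=M$ and $S=\Scal$. We write $\Phi=\phi+\Phi^\perp$ according to $\kg=\tg\oplus\tg^\perp$, and we put $\theta=\hat c(\Phi^\perp)$.

In the affine case, let $\Ucal=\{g\exp v:\ g\in T,\ v\in\tg^\perp,\ |v|<r_0\}$ be a tubular neighborhood of $T$, and $M'=\Phi^{-1}(\Ucal)$. The pairs $(m,\xi)$ with $\Phi(m)=\ee(\xi)\exp v$ form a $\Gamma$-covering of $M'$. On it we put $\phi=\xi$, $\Phi^\perp=v$ and $\theta=\hat c(\Phi^\perp)$. As $\Ucal$ retracts $T$-equivariantly onto $T$, the bundle $\Acal|_\Ucal$ is equivariantly Morita equivalent to the pull-back of $\Acal|_T$, by an equivalence which is the identity over $T$. So the modules $S_{m,\xi}$ extend to a spinor bundle $S$ on the covering. Both $T$ and $\Gamma$ act on $S$, and by (\ref{eq:level})
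\begin{equation}\label{eq:comm}
g\,\eta=e^{i\eta}(g)\,\eta\,g,\qquad g\in T,\ \eta\in\Gamma .
\end{equation}

Let $T_\ell\subset T$ be the common kernel of the characters in $\Gamma$. It is a finite group with dual $\Lambda/\Gamma$. By (\ref{eq:level}), the $\Hcal_\xi$ define a $T_\ell$-equivariant Morita trivialization of $\Acal|_\Ucal$. We define
$$
I:\KH_0^K(K\times B,\Acal)\longrightarrow R(T_\ell)\otimes\KH_0(B)
$$
as follows: restrict to the group $T_\ell$ and to the open set $\Ucal\times B$, use this trivialization, and pair with the compactly supported K-theory class $(F,\hat c(v))$ of $\Ucal$. The class $\pi_{\lambda'}\otimes z$ is pushed forward from $\{1\}\times B$, so its image is $(\pi_{\lambda'}\otimes F)|_{T_\ell}\otimes z$. By (\ref{eq:weyl}), $\mm_\lambda$ is the coefficient of $\C_\lambda$ in $I(\Q(M))$. By naturality, $I(\Q(M))$ is the push-forward by $p$ of the Dirac class of $(M',S/\Gamma)$, capped with the compactly supported class $(F,\theta)$.

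We compute this cap product on a closed manifold. Let $r_1\in(0,r_0)$ be a regular value of $|\Phi^\perp|$. Let $N$ be the double of $\{|\Phi^\perp|\leq r_1\}\subset M'$, and $X\to N$ the double of its $\Gamma$-covering. The spinor bundle $S$ extends to $X$, with its two actions and the relation (\ref{eq:comm}). We extend $p$ by folding. We extend $(F,\theta)$ to $N$ by clutching, $T$-equivariantly, so that $\theta$ is invertible on the second half. Finally we extend $\phi$, from a neighborhood of $\{\Phi^\perp=0\}$ in the first half, to a smooth $T$-invariant map with $\phi(\eta x)=\phi(x)+\eta$. Metrics and connections are chosen invariant under $T$ and $\Gamma$. Then $\mm_\lambda$ is the class of the Dirac operator on $L^2(N,E/\Gamma)^{T_\ell}$.

Now the map $s\mapsto\sum_{\eta\in\Gamma}\eta s$, defined on compactly supported sections, extends to a unitary isomorphism
$$
L^2(X,E)^T\longrightarrow L^2(N,E/\Gamma)^{T_\ell}.
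$$
It is isometric because $\eta s$ has weight $\eta$ under $T$, so that $(\eta s,s)=0$ for $\eta\neq0$. To see that it is onto, write a smooth section of the target as $\sum_\eta\eta s'$, with $s'$ compactly supported and $T_\ell$-invariant. The Fourier components $s'_\gamma$ of $s'$ under $T$ have weights $\gamma\in\Gamma$. The translate of $s'_\gamma$ by $-\gamma$ is $T$-invariant and has image $\sum_\eta\eta s'_\gamma$, so the range is dense.

This isomorphism intertwines the Dirac operators and the actions of $C(B)$. Hence $D$ has compact resolvent on $L^2(X,E)^T$ and represents $\mm_\lambda$.

\subsection*{Step 2: the essential points}

We consider the data $(X,S\otimes\C_{-\lambda},F,\theta,b)$ with
$$
b=\omega(|\phi-\lambda|)\,(\phi-\lambda).
$$
Here $\omega$ is a smooth positive function, with $\omega(x)=1$ for $x\leq1+\max_\sigma|\rho_\sigma|$ and $\omega(x)=1/x$ for large $x$.

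A critical point $x$ corresponds to a point $m\in M$ with $\Phi(m)=\ee(\mu)$, $\mu=\phi(x)$, which is fixed by $\beta=\mu-\lambda$. The positive factor $\omega$ does not affect the sign of $d(x)$, and we omit it. Definition \ref{def:moment} gives $w_S=|\lambda-\mu|^2$, and we have $w_F=-\frac14\sum_{\alpha\in\Delta}|(\alpha,\beta)|$. Let $Y$ be the slice at $\mu$. By (\ref{eq:slice}), the rotation speeds of $\beta$ are the $(\alpha,\beta)$ for $\alpha\in\Delta^+\setminus\Delta_\mu$, together with its speeds $a'_j$ on the tangent space of $Y$ at $m$. Therefore
$$
d(x)=\Big(|\lambda-\mu|^2-\frac14\sum_{\alpha\in\Delta_\mu}|(\alpha,\lambda-\mu)|\Big)+\frac12\sum_j|a'_j| .
$$

Suppose that $x$ is essential. By Lemma \ref{lem:ineq}, both terms vanish. Thus $\mu$ lies in a face $\sigma$, and $\beta=-\rho_\sigma$ acts trivially on the component of $Y$ through $m$. The kernel of the action of $\kg_\sigma$ on this component is an ideal containing $\rho_\sigma$. Since $\rho_\sigma$ has a nonzero projection on each simple factor, this ideal contains $[\kg_\sigma,\kg_\sigma]$. By Lemma \ref{lem:trivial}, $\sigma\in\Fcal(M)$.

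So the essential points lie in the disjoint union $C$ of the compact sets
$$
C_\sigma=\{\Phi^\perp=0,\ \phi=\lambda-\rho_\sigma\}\simeq\Phi^{-1}(\ee(\lambda-\rho_\sigma)),
$$
where $\sigma$ runs over the faces appearing in (\ref{eq:main}).

\subsection*{Step 3: localization}

We show that $\mm_\lambda=[X,S\otimes\C_{-\lambda},F,\theta,b]$.

For each $t$, the operator $P_t-D$ is bounded and commutes with functions. Hence
$$
g\otimes f\longmapsto(f\circ p)\,g\big(t^{-1/4}(D+\tau(P_t-D))\big),\qquad\tau\in[0,1],
$$
is a homotopy of asymptotic morphisms on $L^2(X,E)^T$. So $\mm_\lambda$ is represented by $(f\circ p)\,g(t^{-1/4}P_t)$. As $P_t$ is its own model, it remains to see that $(1-\chi)\,g(t^{-1/4}P_t)\to0$. This follows as in (ii) of Section \ref{sec:local}, once (\ref{eq:estimate}) is known on the support of $1-\chi$.

In the linear case this support is compact, and Lemma \ref{lem:estimate} applies. In the affine case, $b$ is bounded and $d\phi$ is $\Gamma$-periodic, so $\nabla\kappa$ is bounded. By (\ref{eq:comm}), $\varpi(\beta)-(\phi,\beta)$ is $\Gamma$-periodic for each $\beta\in\tg$. Hence $A=2(\phi,b)+O(1)=2|\phi|+O(1)$, while $A'$ and $A''$ are bounded. Since $\phi$ is proper, (\ref{eq:q}) gives $q_t(s)\geq t\|s\|^2$ for $t$ large and $s$ supported outside a fixed compact set. We add this neighborhood of infinity to the finite cover used in the proof of Lemma \ref{lem:estimate}, and obtain the required estimate.

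\subsection*{Step 4: the contribution of a face}

By additivity, it remains to show that the class localized at $C_\sigma$ is $\varepsilon_\sigma[M_\mu]$, where $\mu=\lambda-\rho_\sigma$.

Let $Y$ be a small slice at $\mu$, and $\qg=\kg_\sigma^\perp$. The $T$-equivariant map $(y,v)\mapsto\exp(v)y$ identifies a neighborhood of $\phi^{-1}(\mu)\times\{0\}$ in $Y\times\qg$ with a neighborhood of $C_\sigma$ in $X$. The two maps called $\phi$ agree on $Y$. We have
$$
\Phi^\perp(y,v)=L_{\phi(y)}v+O(|v|^2),
$$
where $L_\xi=-\mathrm{ad}\,\xi$ in the linear case and $L_\xi=\mathrm{Ad}(\ee(\xi))^{-1}-1$ in the affine case. For $\xi$ in a ball around $\mu$, the operator $L_\xi$ acts on each root plane of $\qg$ by a nonzero complex number. After shrinking the neighborhood, we can thus deform $\Phi^\perp$ to $L_{\phi(y)}v$, then to $L_\mu v$, then to $v$, through equivariant maps which vanish only for $v=0$. We also deform $b(y,v)$ to $b(y,0)$. The map $p$ is already independent of $v$.

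On $Y$ we have $b=(\phi-\mu)-\rho_\sigma$, and $\rho_\sigma$ acts trivially. So $\kappa|_Y$ is the vector field defined by $\phi-\mu$, and by (\ref{eq:perp}) its zero set is $\phi^{-1}(\mu)$. Hence the critical set remains $C_\sigma$ during all these deformations. Write $F=F_\qg\otimes F'$, with $F'=F_{\kg_\sigma\cap\tg^\perp}$. By Proposition \ref{prop:bott}, the contribution of $C_\sigma$ is
$$
[Y,\ S_Y\otimes\C_{-\lambda},\ F',\ 0,\ \phi-\mu].
$$

The corresponding operator is a direct sum over the weight lines $\C_\gamma$ of $F'$. The weights $\gamma$ lie in $\tg'=\tg\cap[\kg_\sigma,\kg_\sigma]$. The algebra $\tg'$ acts trivially on $Y$, and by (\ref{eq:perp}) it acts trivially on $S_Y\otimes\C_{-\mu}$. So it acts on $S_Y\otimes\C_{-\lambda}\otimes\C_\gamma$ with the weight $\gamma-\rho_\sigma$, and there are no invariant sections unless $\gamma=\rho_\sigma$. This extremal weight occurs exactly once in $F'$, and by (\ref{eq:F}) its parity is $\varepsilon_\sigma$. The contribution is therefore
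$$
\varepsilon_\sigma\,[Y,\ S_Y\otimes\C_{-\mu},\ \C,\ 0,\ \phi-\mu]=\varepsilon_\sigma[M_\mu],
$$
by Proposition \ref{prop:abelian}. Theorem \ref{th:main} is proved. \qed

\section{Existence of moment maps}\label{sec:existence}

We prove Proposition \ref{prop:existence}. For $\beta\in\kg$, let $T_\beta$ be the closure of $\exp(\R\beta)$, and $Z_\beta$ its centralizer in $K$, which is connected. The lifts of the action of $T_\beta$ on the fibers of $\Acal|_{Z_\beta}$ to their Hilbert spaces form a covering of $Z_\beta$, whose group is the character group of $T_\beta$.

Let $\beta\in\kg_m$, so that $\Phi(m)\in Z_\beta$. Choose a path $g_s$ from $1$ to $\Phi(m)$ in $Z_\beta$, and continue the distinguished lift along it. This turns $\Scal_m$ into a spinor module with an action of $T_\beta$. Let $2iw$ be the eigenvalue of $\beta$ on its determinant line, and put
\begin{equation}\label{eq:delta}
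\delta_m(\beta)=w-\frac{\ell}{2\pi}\int_0^1(\beta,\dot g_sg_s^{-1})\,ds .
\end{equation}
Both terms depend only on the homotopy class of the path, because $\beta$ is central in the Lie algebra of $Z_\beta$. After conjugation we may assume $\beta\in\tg$. Every loop in $Z_\beta$ is then homotopic to a loop $\ee(s\eta)$ with $\eta\in\Gamma$, and by (\ref{eq:level}) this loop adds $(\eta,\beta)$ to both terms. So $\delta_m(\beta)$ is well defined, and it is a $K$-invariant function of $(m,\beta)$.

A maximal torus of $K_m$ and the element $\Phi(m)$ can be conjugated simultaneously into $T$. Using paths $\ee(s\xi)$, we see that $\delta_m$ is linear on a Cartan subalgebra of $\kg_m$, and that $\Phi$ is a moment map if and only if $\delta=0$. Being $K_m$-invariant, $\delta_m$ is then linear on $\kg_m$. We view it as a $K_m$-fixed element of $\kg_m$.

Let $V$ be a linear slice at $m$, and $v\in V$. An element $\beta\in\kg_v$ fixes the segment from $0$ to $v$, and $w$ stays constant when we prolong the path $g_s$ by $\Phi(sv)$. Hence $\delta_v(\beta)=(\zeta(v),\beta)$, where
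$$
\zeta(v)=\delta_m-\frac{\ell}{2\pi}\int_0^1\big(\partial_s\Phi(sv)\big)\Phi(sv)^{-1}\,ds .
$$
This map $V\to\kg$ is smooth and $K_m$-equivariant. Extending such maps to the tubes $K\times_{K_m}V$ and using an invariant partition of unity, we obtain a smooth equivariant map $\zeta:M\to\kg$ such that $\delta_m(\beta)=(\zeta(m),\beta)$ whenever $\beta\in\kg_m$.

Put $\Phi_s=\ee(s\zeta)\Phi$, and transport $\Scal$ along this equivariant homotopy. For $\beta\in\kg_m$, the path $\Phi_s(m)$ lies in $Z_\beta$, and $w$ is again constant along it. By (\ref{eq:delta}), the defect of $\Phi_s$ is $\delta_m(\beta)-s(\zeta(m),\beta)$. It vanishes for $s=1$, so $\Phi_1$ is a moment map. Finally $\Q(M)$ is unchanged, by homotopy invariance of the push-forward. \qed

\end{document}
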